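\documentclass[11pt]{report}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Twisted sums of the spaces $\ell^{\,p}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\newpage
\begin{center}{\Large\bf Abstract}\end{center}

\begin{quote}
Let $Z$ be a normed space with a subspace $Y$ such that both $Y$ and $Z/Y$ are isometric to $\ell^p_n$. The finite-dimensional three-space problem asks how far $Z$ can be from $\ell^p_{2n}$. For $p=2$, the largest Banach--Mazur distance has order $\log n$, by work of Enflo, Lindenstrauss and Pisier and of Kalton and Peck. For the other indices in $(1,\infty)$, the known lower bound was logarithmic and the known upper bound was a power of $n$.

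We show that the growth is of power type for every such index. For $p>2$, the distance can be as large as $n^{\gamma}$, up to a logarithmic factor, where
$$
\gamma=\frac{p-2}{p^2-2p+4}\,.
$$
When the quotient is a Hilbert space, $\gamma$ is the exact exponent. When the quotient is $\ell^p_d$ and the dimension of the subspace is unrestricted, the exact order is $d^{1/2-1/p}$, again up to logarithms. For two copies of $\ell^p_n$, we locate the exponent only within a factor of $3/2$.

We also decide, for all $p,r\in(1,\infty)$, whether the splitting constants of twisted sums of $\ell^p_n$ and $\ell^r_n$ grow logarithmically or like a power of $n$.

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} Primary 46B07, 46M18; secondary 46B09, 46B20.

\noindent\emph{Key words and phrases:} three-space problem, twisted sum, quasi-linear map, Banach--Mazur distance, projection constant, type, cotype, summing norm, sparse random matrix.
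\end{quote}

\chapter{Introduction}

We begin with notation and with the standard facts on which the proofs depend. The results are described in \S1.4, and earlier work is discussed in \S1.5.

\section{Basic notation}

All linear spaces are real. We set $\N_n=\{1,\dots,n\}$. The dual of a normed space $E$ is $E'$, the conjugate index to $p$ is $p'$, and the Banach--Mazur distance is $\dist(E,F)$. We write $\|\cdot\|_p$ for the norm of $\ell^p_n$, and $(e_j)$ for the standard basis. For a random vector $\xi$, we set $\|\xi\|_{L^2}=(\E\|\xi\|^2)^{1/2}$.

The letters $c$ and $C$ denote positive absolute constants, and $c_p$ and $C_p$ denote positive constants that depend on $p$ alone. Their values may change from line to line. For $2<p<\infty$, we always set
\begin{equation}\label{exponents}
\beta=\frac12-\frac1p\,,\qquad \alpha=\frac p2-1+\frac2p\,,\qquad \gamma=\frac{\beta}{\alpha}=\frac{p-2}{p^2-2p+4}\,.
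\end{equation}
Note that $\alpha>1$.

\begin{definition}
Let $E$ be a finite-dimensional normed space. Then $\sq_p(E)$ is the infimum of $\dist(E,G)$ over all subspaces $G$ of quotients of $L^p$-spaces such that $\dim G=\dim E$.
\end{definition}

Clearly $\sq_p(F)\leq\sq_p(E)$ for each subspace $F$ of $E$. Since $L^p$ contains $\ell^2$ isometrically,
\begin{equation}\label{sqone}
\sq_p(\ell^p_n\oplus_p\ell^2_d)=\sq_p(\ell^p_{n+d})=1\,.
\end{equation}
The following is the easy half of a theorem of Kwapie\'n \cite{Kw2}.

\begin{lemma}\label{matrix}
Let $M=(m_{ij})$ be an $n\times d$ matrix, and take $z_1,\dots,z_d\in E$. Then
$$
\Bigl(\sum_{i=1}^n\Bigl\|\sum_{j=1}^dm_{ij}z_j\Bigr\|^p\Bigr)^{1/p}\leq \sq_p(E)\,\|M:\ell^p_d\to\ell^p_n\|\,\Bigl(\sum_{j=1}^d\|z_j\|^p\Bigr)^{1/p}.
$$
\end{lemma}

\begin{proof}
For vectors in an $L^p$-space, the inequality holds without the factor $\sq_p(E)$, by integration. This inequality passes to quotients and to subspaces.
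\end{proof}

\section{Twisted sums}

For the general theory, see \cite{CC}. We use an isometric normalization.

\begin{definition}
Let $Y$ and $X$ be Banach spaces. A \emph{twisted sum of $Y$ and $X$} is a Banach space $Z$ which contains $Y$ isometrically, together with an operator $Q:Z\to X$ which induces an isometry of $Z/Y$ onto $X$. A \emph{lifting} is an operator $R:X\to Z$ with $QR=I_X$.

Suppose that the spaces are finite-dimensional. Then $\lambda(Z)$ is the least norm of a lifting, and the \emph{splitting constant} $\kappa(Y,X)$ is the supremum of $\lambda(Z)$ over all twisted sums of $Y$ and $X$.
\end{definition}

A map $\sigma$ is \emph{homogeneous} if $\sigma(tx)=t\sigma(x)$ for all $t\in\R$. When $Z$ is reflexive, there is a homogeneous map $\sigma:X\to Z$ such that $Q\sigma(x)=x$ and $\|\sigma(x)\|=\|x\|$ for $x\in X$. We call $\sigma$ a \emph{selection}. In finite dimensions, we take it to be a Borel map.

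In the rest of this section, all spaces are finite-dimensional.

\begin{proposition}\label{elem}
Let $Z$ be a twisted sum of $Y$ and $X$. Then:

{\rm (i)} $\dist(Z,Y\oplus_pX)\leq6\lambda(Z)$ for $1\leq p\leq\infty$;

{\rm (ii)} $\lambda(Z)\leq1+\|P\|$ for each projection $P$ of $Z$ onto $Y$;

{\rm (iii)} $Z'$ is a twisted sum of $X'$ and $Y'$, and $\kappa(X',Y')\leq2\kappa(Y,X)$.
\end{proposition}

\begin{proof}
(i) Let $R$ be a lifting of norm $\lambda=\lambda(Z)$. The map $(y,x)\mapsto y+Rx/\lambda$ is a contraction from $Y\oplus_1X$ to $Z$. Its inverse is $z\mapsto(z-RQz,\lambda Qz)$, which has norm at most $3\lambda$. Further, $\dist(Y\oplus_1X,Y\oplus_pX)\leq2$.

(ii) The map $Qz\mapsto z-Pz$ is a lifting.

(iii) The first clause is clear. The dual of a lifting is a projection of $Z'$ onto $X'$, and so (ii) applies.
\end{proof}

We next recall how twisted sums arise from non-linear maps \cite{K1,KP}.

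\begin{lemma}\label{build}
Let $\Omega:X\to Y$ be homogeneous, take $\delta>0$, and suppose that
\begin{equation}\label{zero}
\Bigl\|\sum_j\Omega(x_j)\Bigr\|\leq\delta\sum_j\|x_j\|\quad\text{whenever}\quad\sum_jx_j=0\,,
\end{equation}
the sums being finite. For $(y,x)\in Y\times X$, set
\begin{equation}\label{norm}
\|(y,x)\|=\inf\Bigl\{\sum_j\|x_j\|+\frac1\delta\Bigl\|y-\sum_j\Omega(x_j)\Bigr\|:\ x=\sum_jx_j\Bigr\}.
\end{equation}
This is a norm, and the resulting space $Z_\Omega$ is a twisted sum of $Y$ and $X$ for the maps $y\mapsto(\delta y,0)$ and $(y,x)\mapsto x$. Further, $\|(\Omega(x),x)\|=\|x\|$ for $x\in X$.
\end{lemma}

\begin{proof}
The formula defines a seminorm. We have $\|(y,x)\|\geq\|x\|$, with equality when $y=\Omega(x)$. By (\ref{zero}), $\|(y,0)\|=\|y\|/\delta$. All the assertions follow.
\end{proof}

\begin{lemma}\label{quasi}
Let $\Omega:X\to Y$ be homogeneous, and suppose that
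$$
\|\Omega(x_1+x_2)-\Omega(x_1)-\Omega(x_2)\|\leq K(\|x_1\|+\|x_2\|)\quad(x_1,x_2\in X)\,.
$$
Then {\rm(\ref{zero})} holds with $\delta=Kt$, where $t=\lceil\log_2(\dim X+\dim Y+1)\rceil$.
\end{lemma}

\begin{proof}
We may suppose that $\sum\|x_j\|=1$. Then $(\sum\Omega(x_j),0)$ is a convex combination of points $(\Omega(u),u)$ with $\|u\|=1$. By Carath\'eodory's theorem, we may suppose that there are at most $2^t$ terms. Add the terms in pairs, and repeat this $t$ times. The total error at each stage is at most $K$.
\end{proof}

\begin{lemma}\label{mono}
Suppose that $I_{X_0}=ba$ and $I_{Y_0}=vu$, where $a:X_0\to X$, $b:X\to X_0$, $u:Y_0\to Y$, and $v:Y\to Y_0$ are operators. Then
$$
\kappa(Y_0,X_0)\leq3\|a\|\|b\|\|u\|\|v\|\,\kappa(Y,X)\,.
$$
\end{lemma}

\begin{proof}
Take a twisted sum of $Y_0$ and $X_0$, with a selection $\sigma$ and a lifting $R_0$. Then $\Omega=u\circ(\sigma-R_0)\circ b$ satisfies (\ref{zero}) with $\delta=\|u\|\|b\|$. The space $Z_\Omega$ has a lifting $x\mapsto(Sx,x)$ of norm at most $\kappa(Y,X)$, and
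$$
\|Sx-\Omega(x)\|=\delta\|(Sx,x)-(\Omega(x),x)\|\leq2\delta\kappa(Y,X)\|x\|\quad(x\in X)\,.
$$
The lifting $R_0+vSa=\sigma+v\circ(S-\Omega)\circ a$ now gives the result.
\end{proof}

\section{Type, cotype, and summing norms}

Let $E$ be a Banach space, and take $r\in(1,2]$ and $m\in\N$. We denote by $T_r^{(m)}(E)$ the least constant $T$ such that
$$
\Bigl\|\sum_{j=1}^m\varepsilon_jx_j\Bigr\|_{L^2}\leq T\Bigl(\sum_{j=1}^m\|x_j\|^r\Bigr)^{1/r}\quad(x_1,\dots,x_m\in E)\,,
$$
where the $\varepsilon_j$ are independent random signs, and we set $T_r(E)=\sup_mT_r^{(m)}(E)$. By H\"older's inequality, $T_2^{(m)}(E)\leq m^{1/r-1/2}T_r^{(m)}(E)$. For independent, symmetric random vectors $\xi_1,\dots,\xi_m$ in $E$, conditioning and Minkowski's inequality give
\begin{equation}\label{symm}
\Bigl\|\sum_{j=1}^m\xi_j\Bigr\|_{L^2}\leq T_r^{(m)}(E)\Bigl(\sum_{j=1}^m\|\xi_j\|_{L^2}^r\Bigr)^{1/r}.
\end{equation}

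Let $(g_j)$ be independent standard Gaussian variables. We denote by $\Gamma(E)$ the Gaussian cotype $2$ constant of $E$, so that $(\sum\|x_j\|^2)^{1/2}\leq\Gamma(E)\|\sum g_jx_j\|_{L^2}$. For $2\leq p<\infty$, the numbers $T_2(\ell^p)$, $T_{p'}(\ell^{p'})$, and $\Gamma(\ell^{p'})$ are finite. The $2$-summing norm of an operator $v$ is $\pi_2(v)$, and the same norm computed with $m$ vectors is $\pi_2^{(m)}(v)$.

We shall quote the following results.

\begin{theorem}\label{quoted}
{\rm (i) (Tomczak-Jaegermann \cite{TJ})} We have $\pi_2(v)\leq2\pi_2^{(m)}(v)$ for each operator $v$ of rank at most $m$.

{\rm (ii) (Kwapie\'n \cite{Kw1}, Tomczak-Jaegermann \cite{TJ})} We have $\dist(E,\ell^2_d)\leq C\,T_2^{(d)}(E)\,T_2^{(d)}(E')$ whenever $\dim E=d$.

{\rm (iii) (\cite{BDGJN,FLM})} Take $p\in(1,\infty)$ and $n\in\N$. There exist an integer $m\geq c_pn^{2/\max\{p,p'\}}$ and operators $a:\ell^2_m\to\ell^p_n$ and $b:\ell^p_n\to\ell^2_m$ such that $ba$ is the identity and $\|a\|\|b\|\leq C_p$.

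{\rm (iv) (Kalton and Peck \cite{KP})} We have $\kappa(\ell^2_m,\ell^2_m)\geq c\log m$ for $m\in\N$. \qed
\end{theorem}

We also require \emph{Bernstein's inequality} \cite[Chapter 2]{BLM}. Let $S$ be a sum of independent, centred random variables, each of modulus at most $1$, and suppose that $\E S^2\leq v$. Then
\begin{equation}\label{bern}
\mathbb P\bigl(|S|>\sqrt{2vt}+t\bigr)\leq2e^{-t}\quad(t>0)\,.
\end{equation}

\section{Summary}

Take $p$ with $2<p<\infty$. Chapter 2 contains the upper estimates. The new one is Theorem \ref{upperH}, which bounds $\kappa(\ell^p_n,\ell^2_d)$ by $C_pn^\gamma\log(2n)$ for every $d$.

In Chapter 3, we construct the examples. We start from a sparse $n\times d$ matrix $M$ whose rows have Euclidean length about $d^\beta$. For each $h\in\ell^2_d$, we alter fewer than $2d$ coordinates of $Mh$. The resulting map is quasi-linear into $\ell^p_n$ and bounded into $\ell^\infty_n$, with logarithmic constants in both cases. Lemma \ref{matrix}, applied to the same matrix $M$, then shows that the associated twisted sum is far from every subspace of a quotient of $L^p$.

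In Chapter 4, we compare the two sets of estimates. Up to logarithmic factors, the conclusions are as follows.
\begin{enumerate}
\item The largest distance from a twisted sum of $\ell^p_n$ and $\ell^2_d$ to the direct sum is $\min\{d^\beta,n^\gamma\}$. For twisted sums of $\ell^p_n$ and $\ell^p_d$ with $n\geq d^\alpha$, it is $d^\beta$ (Theorem \ref{main}).
\item The largest distance from a twisted sum of $\ell^p_n$ and $\ell^p_n$ to $\ell^p_{2n}$ lies between $n^\gamma$ and $n^{\min\{\beta,1/p\}}$. The case $1<p<2$ follows by duality (Corollary \ref{diag}).
\item A twisted sum of $\ell^p$ and $\ell^p$ can contain $d$-dimensional subspaces at distance $d^\beta$ from all subspaces of quotients of $L^p$, and this is the largest possible order (Theorem \ref{infinite}).
\end{enumerate}
We also show that, for $p,r\in(1,\infty)$, the sequence $(\kappa(\ell^p_n,\ell^r_n))$ has order $\log n$ when $p\leq2\leq r$, and dominates a positive power of $n$ in every other case (Theorem \ref{dich}).

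\section{History and attributions}

Enflo, Lindenstrauss and Pisier \cite{ELP} constructed a twisted sum of two Hilbert spaces which is not isomorphic to a Hilbert space. They also showed that the $n$-dimensional subspaces of any such sum are within a power of $\log n$ of $\ell^2_n$. Kalton and Peck \cite{KP} found the correct order, which is $\log n$, and they constructed non-trivial twisted sums of $\ell^p$ and $\ell^p$. The finite-dimensional sections of their spaces have splitting constants of order $\log n$. Powers of $\log n$ also govern iterated twisted sums of Hilbert spaces \cite{CCC}.

For $p>2$, classical methods give the upper bound $C_p\min\{n^{1/p},n^\beta\log(2n)\}$ for $\kappa(\ell^p_n,\ell^p_n)$. We know of no earlier lower bound that grows faster than $\log n$. Badly complemented isomorphic copies of $\ell^p_n$ in $L^p$ have long been known \cite{Ro,BDGJN}, but those constructions do not prescribe the quotient.

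The material of \S\S2.1 and 2.2 is not new in substance, and we include proofs to have the forms that we need. The dyadic argument is in the tradition of \cite{ELP,KP,K2}, and an estimate akin to Proposition \ref{log} is given by Brudnyi and Kalton \cite{BK}. Lemma \ref{ext} is Maurey's extension theorem \cite{Ma}, in a finite-rank form of the kind used in \cite{KRT}.

In Chapter 3, the estimates for rectangles in a sparse random matrix are of the type used in \cite{FKS}. Truncation of the coefficients in a redundant system is familiar from the theory of Kashin representations \cite{LV}. The additional device here is to exempt a few large terms in each row from the truncation.

\chapter{Upper estimates}

Our aim in this chapter is to construct liftings of small norm.

\section{A dyadic decomposition}

Let $Z$ be a reflexive twisted sum of $Y$ and $X$, with selection $\sigma$. Take $z_1,\dots,z_N\in Z$, where $N=2^t$. Let $\theta_1,\dots,\theta_N$ be independent random signs or, when $Z$ is finite-dimensional, independent standard Gaussian variables.

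The dyadic subintervals of $\N_N$ fall into $t+1$ levels, and each level is a partition of $\N_N$. For such an interval $J$, set $x_J=\sum_{j\in J}\theta_jQz_j$. Define
$$
\xi_{\{j\}}=\theta_jz_j-\sigma(x_{\{j\}})\,,\qquad \xi_J=\sigma(x_{J_1})+\sigma(x_{J_2})-\sigma(x_J)\,,
$$
where, in the second formula, $J_1$ and $J_2$ are the two halves of $J$. The sum telescopes to give
\begin{equation}\label{tele}
\sum_{j=1}^N\theta_jz_j=\sigma(x_{\N_N})+\sum_J\xi_J\,.
\end{equation}
Each $\xi_J$ takes its values in $Y$ and is an odd function of $(\theta_j:j\in J)$. We have $\|\xi_{\{j\}}\|\leq2\|\theta_jz_j\|$ and $\|\xi_J\|\leq2\|x_{J_1}\|+2\|x_{J_2}\|$, and so, by (\ref{symm}),
\begin{equation}\label{xi}
\|\xi_J\|_{L^2}\leq4T_r(X)\Bigl(\sum_{j\in J}\|z_j\|^r\Bigr)^{1/r}\quad(1<r\leq2)\,.
\end{equation}

\begin{lemma}\label{type}
Take $p\in(2,\infty)$. Let $Z$ be a twisted sum of $Y$ and $X$, where each of $Y$ and $X$ is a Hilbert space or an $\ell^p$-space, of any dimension. Then
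$$
T_2^{(m)}(Z)\leq C_p\log(2m)\,,\qquad T_2^{(m)}(Z')\leq C_pm^\beta\log(2m)\qquad(m\in\N)\,.
$$
\end{lemma}

\begin{proof}
The vectors $\xi_J$ at a fixed level are independent and symmetric. Thus (\ref{symm}), (\ref{tele}), and (\ref{xi}) show, for any reflexive twisted sum, that
$$
T_r^{(2^t)}(Z)\leq T_r(X)+4(t+1)T_r(X)T_r(Y)\,.
$$
Apply this to $Z$ with $r=2$, and to $Z'$ with $r=p'$, noting that $1/p'-1/2=\beta$.
\end{proof}

Two of the proofs below use the following form of the Hahn--Banach theorem. Let $F\subset E$ and $G$ be finite-dimensional spaces. Then an operator $u:F\to G$ has an extension to $E$ of norm at most $K$ provided that $|\tr(uw)|\leq K$ for each $w\in G'\otimes F$ which can be written as
\begin{equation}\label{rep}
w=\sum_{j=1}^N\varphi_j\otimes z_j\,,\qquad \sum_{j=1}^N\|\varphi_j\|^2\leq1\,,\quad\sum_{j=1}^N\|z_j\|^2\leq1\,,
\end{equation}
with $\varphi_j\in G'$ and $z_j\in E$. Indeed, (\ref{rep}) describes the unit ball of the projective tensor product of $G'$ and $E$. By Carath\'eodory's theorem, $1+\dim G\cdot\dim E$ terms suffice.

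\begin{proposition}\label{log}
Suppose that $\dim X,\dim Y\leq n$. Then $\kappa(Y,X)\leq C\,T_2(X)T_2(Y')\log(2n)$.
\end{proposition}

\begin{proof}
Let $Z$ be a twisted sum of $Y$ and $X$. We shall extend $I_Y$ to $Z$. Take $w\in Y'\otimes Y$ as in (\ref{rep}), with $z_j\in Z$, $N=2^t$, and $t\leq C\log(2n)$. Take $\theta_j=g_j$ in (\ref{tele}), and set $\Phi_J=\sum_{j\in J}g_j\varphi_j$ and $\Phi=\Phi_{\N_N}$.

Since $\sum\varphi_j\otimes Qz_j=0$, the jointly Gaussian vectors $\Phi$ and $x_{\N_N}$ are independent. Also, $\Phi-\Phi_J$ is centred and independent of $\xi_J$. Hence, for any projection $P$ of $Z$ onto $Y$,
$$
\tr w=\E\,\Phi\Bigl(P\sum_jg_jz_j\Bigr)=\sum_J\E\,\Phi_J(\xi_J)\,.
$$
By (\ref{symm}), (\ref{xi}), and the Cauchy--Schwarz inequality, each level contributes at most $4T_2(X)T_2(Y')$ in modulus. The result follows from Proposition \ref{elem}(ii).
\end{proof}

\section{Extensions of finite-rank operators}

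\begin{lemma}\label{ext}
Let $F\subset E$ and $G$ be finite-dimensional spaces, with $\dim G\leq m$. Then each operator $u:F\to G$ has an extension to $E$ of norm at most $2\Gamma(G)T_2^{(m)}(E)\|u\|$.
\end{lemma}

\begin{proof}
Set $T=T_2^{(m)}(E)$, and take $w$ as in (\ref{rep}). Define $z:\ell^2_N\to E$ by $ze_j=z_j$, and set
$$
H=\{(\varphi_j(x))_{j\in\N_N}:x\in G\}\subset\ell^2_N\,.
$$
Then $\dim H\leq m$ and $z(H)\subset F$. Let $P$ be the orthogonal projection onto $H$. For an operator $S:H\to E$, set $\ell(S)=\|\sum_jg_jSPe_j\|_{L^2}$. Since $w=\sum\varphi_j\otimes zPe_j$, we have
$$
|\tr(uw)|\leq\Bigl(\sum_j\|uzPe_j\|^2\Bigr)^{1/2}\leq\Gamma(G)\|u\|\,\ell(z|H)\,.
$$
It remains to show that $\ell(z|H)\leq2T$.

Choose a functional of norm $1$, with respect to $\ell$, which norms $z|H$. It has the form $\sum_i\langle\,\cdot\,,h_i\rangle x_i\mapsto\sum_i\langle x_i,vh_i\rangle$ for an operator $v:H\to E'$. Suppose that $h_1,\dots,h_m\in H$ have weak $2$-summing norm at most $1$, and take $x_1,\dots,x_m\in E$. By comparison of Gaussian covariances and (\ref{symm}),
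$$
\sum_i\langle x_i,vh_i\rangle\leq\ell\Bigl(\sum_i\langle\,\cdot\,,h_i\rangle x_i\Bigr)\leq\Bigl\|\sum_ig_ix_i\Bigr\|_{L^2}\leq T\Bigl(\sum_i\|x_i\|^2\Bigr)^{1/2}.
$$
Thus $\pi_2^{(m)}(v)\leq T$, and so $\pi_2(v)\leq2T$ by Theorem \ref{quoted}(i). Finally, $z|H=\sum_j\langle\,\cdot\,,Pe_j\rangle z_j$, and hence $\ell(z|H)=\sum_j\langle z_j,vPe_j\rangle\leq\pi_2(v)\leq2T$.
\end{proof}

\begin{proposition}\label{upperd}
Take $p\in(2,\infty)$, and let $X$ be $\ell^2_d$ or $\ell^p_d$. Then
$$
\kappa(\ell^p_n,X)\leq\min\{C_pd^\beta\log(2d),\ 1+n^{1/p}\}\quad(n\in\N)\,.
$$
\end{proposition}

\begin{proof}
Let $Z$ be a twisted sum of $\ell^p_n$ and $X$. By Lemmas \ref{type} and \ref{ext}, there is a projection of $Z'$ onto $X'$ of norm at most $C_pd^\beta\log(2d)$. Its dual is a lifting.

For the second bound, extend each coordinate functional of $\ell^p_n$ to $Z$ with norm $1$. This gives a projection of norm at most $n^{1/p}$.
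\end{proof}

\section{Hilbert quotients}

When the quotient is a Hilbert space, the two methods of the last proof can be used on complementary subspaces.

\begin{theorem}\label{upperH}
Take $p\in(2,\infty)$. Then $\kappa(\ell^p_n,\ell^2_d)\leq C_pn^\gamma\log(2n)$ for all $n,d\in\N$.
\end{theorem}

\begin{proof}
Let $Z$ be a twisted sum of $Y=\ell^p_n$ and $H=\ell^2_d$, and set $m=\lceil n^{1/\alpha}\rceil\leq n$. We define two linear maps $A,B:Z\to\R^n$, each of which is the identity on $Y$.

First, by the Hahn--Banach theorem, choose $A$ with $\|A:Z\to\ell^\infty_n\|\leq1$.

Second, divide $\N_n$ into at most $2n/m$ blocks, each with at most $m$ elements. For each block $I$, the restriction map $Y\to\ell^2(I)$ has norm at most $m^\beta$. By Lemmas \ref{type} and \ref{ext}, it extends to $Z$ with norm at most
$$
\rho:=C_pm^\beta\log(2m)\,,
$$
and we may suppose that $\rho\geq1$. These extensions together define $B$. Each coordinate of $B$ is a functional of norm at most $\rho$, and $\|B:Z\to\ell^2_n\|\leq\rho\sqrt{2n/m}$.

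Since $B-A$ vanishes on $Y$, we have $B-A=DQ$ for an operator $D:H\to\ell^2_n$. Each row of $D$ has length at most $2\rho$, and so the Hilbert--Schmidt norm of $D$ is at most $2\rho\sqrt n$. Hence there is an orthogonal decomposition $H=H_0\oplus H_1$ such that
$$
\dim H_1\leq m\,,\qquad\|D|H_0\|\leq2\rho\sqrt{n/m}\,.
$$

Take $z\in Q^{-1}(H_0)$ with $\|z\|\leq1$. Then $\|Az\|_\infty\leq1$ and $\|Az\|_2\leq\|Bz\|_2+\|DQz\|_2\leq4\rho\sqrt{n/m}$. Therefore
$$
\|Az\|_p\leq\bigl(4\rho\sqrt{n/m}\,\bigr)^{2/p}\leq C_pn^{1/p}m^{-2/p^2}\log(2m)\leq C_pm^\beta\log(2m)\,,
$$
where we use the facts that $n\leq m^\alpha$ and $\alpha/p-2/p^2=\beta$. By Proposition \ref{elem}(ii), $H_0$ has a lifting of norm at most $C_pm^\beta\log(2m)$. So does $H_1$, by Proposition \ref{upperd} applied to $Q^{-1}(H_1)$.

We compose these two liftings with the orthogonal projections onto $H_0$ and $H_1$, and add. Since $m^\beta\leq2n^\gamma$, the result follows.
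\end{proof}

\chapter{The examples}

We now construct twisted sums that are far from direct sums.

Throughout this chapter, $p\in(2,\infty)$ is fixed, and $d$ is a power of $2$ which is sufficiently large in terms of $p$. We set
$$
k=d^{2/p}\,,\quad s=d/k=d^{2\beta}\,,\quad \eta=k^{-1/2}=d^{-1/p}\,,\quad n=\lceil d^\alpha\rceil\,,\quad L=\lceil14\log n\rceil\,.
$$
Then $k\leq d\leq n$ and $\log n\geq1$. Since $d^\alpha=ks^{p/2}$, we have
\begin{equation}\label{size}
s^{p/2}\leq n/k\leq2s^{p/2}\,.
\end{equation}

\section{A sparse matrix}

\begin{lemma}\label{random}
There is an $n\times d$ matrix $M=(m_{ij})$, with entries in $\{-1,0,1\}$, which has the following properties.

{\rm (M1)} Each row has between $s/2$ and $2s$ non-zero entries, and each column has at most $2n/k$ non-zero entries.

{\rm (M2)} For $A\subset\N_d$ and $I\subset\N_n$, with $|A|=a$ and $|I|=b$, we have
$$
\sum_{i\in I}\sum_{j\in A}|m_{ij}|\leq\frac{2ab}{k}+6(a+b)\log n\,.
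$$

{\rm (M3)} For the same sets, and for all signs $\varepsilon_i$ and $\tau_j$, we have
$$
\Bigl|\sum_{i\in I}\sum_{j\in A}\varepsilon_i\tau_jm_{ij}\Bigr|\leq\max\{a,b\}\Bigl(4\sqrt{\frac{\min\{a,b\}\log n}{k}}+8\log n\Bigr)\,.
$$
\end{lemma}

\begin{proof}
Choose the entries independently, giving each of the values $1$ and $-1$ probability $1/(2k)$.

Fix non-empty sets $A$ and $I$, and fix the signs. The sums in (M2) and (M3) have means $ab/k$ and $0$, respectively, and each has variance at most $v=ab/k$. Apply (\ref{bern}) with $t=4(a+b)\log n$. For (M2), we use the inequality $\sqrt{2vt}\leq v+t/2$. For (M3), we use the inequality $ab(a+b)\leq2\max\{a,b\}^2\min\{a,b\}$. Each of the two estimates fails with probability at most $2n^{-4(a+b)}$. There are at most $(2n)^{a+b}\leq n^{2(a+b)}$ choices of the sets and signs, and so the total probability of failure is at most $4/(n^2-1)^2$.

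The numbers of non-zero entries in a row and in a column have means $s$ and $n/k\geq s$, respectively, and their variances do not exceed their means. Since $s/\log n\to\infty$ as $d\to\infty$, inequality (\ref{bern}) with $t=3\log n$ shows that (M1) fails with probability at most $4/n^2$ for large $d$.
\end{proof}

We fix such a matrix $M$, and set $S_i=\{j\in\N_d:m_{ij}\neq0\}$ for $i\in\N_n$.

\begin{lemma}\label{few}
{\rm (i)} Take $A\subset\N_d$ with $|A|\leq k$. Then $|S_i\cap A|>L$ for at most $|A|$ values of $i$.

{\rm (ii)} Take $u\in\R^d$ with $\|u\|_2\leq1$ and $\|u\|_\infty\leq\eta$. Then $|(Mu)_i|>L\eta$ for fewer than $d$ values of $i$.
\end{lemma}

\begin{proof}
(i) We may suppose that $a=|A|\geq1$. If there were $a$ such values of $i$, then (M2) would give $La<2a+12a\log n\leq La$.

(ii) Assume that there is a set $I$ of $d$ such values. For $t>0$, set $A_t=\{j:|u_j|>t\}$ and $a_t=|A_t|\leq d$. Then $u=\int_0^\eta\tau1_{A_t}\,{\rm d}t$, where $\tau$ is the vector of signs of $u$. By (M3),
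$$
dL\eta<\sum_{i\in I}|(Mu)_i|\leq4d\eta\sqrt{\log n}\int_0^\eta\sqrt{a_t}\,{\rm d}t+8d\eta\log n\,.
$$
We have $\int_0^\infty ta_t\,{\rm d}t\leq1/2$. Splitting the integral at $d^{-1/2}$ and using the Cauchy--Schwarz inequality, we obtain
$$
\int_0^\eta\sqrt{a_t}\,{\rm d}t\leq1+\Bigl(\tfrac12\log(\eta\sqrt d\,)\Bigr)^{1/2}\leq\tfrac32\sqrt{\log n}\,.
$$
Hence $L<14\log n$, a contradiction.
\end{proof}

\begin{lemma}\label{opnorm}
We have $\|M:\ell^p_d\to\ell^p_n\|\leq48s^{1/p'}(\log n)^2$.
\end{lemma}

\begin{proof}
Denote the left-hand side of (M3), divided by $12\log n$, by $W$. By (M1) and (M3),
$$
W\leq sb\,,\qquad W\leq an/k\,,\qquad W\leq\max\{a,b\}\max\bigl\{1,\sqrt{\min\{a,b\}/k}\,\bigr\}\,.
$$
We \emph{claim} that $W\leq2s^{1/p'}a^{1/p}b^{1/p'}$. There are four cases, in which we use (\ref{size}) and the fact that $1/p'>1/2$.

If $b\leq a$ and $b\leq k$, then $W\leq\min\{a,sb\}\leq a^{1/p}(sb)^{1/p'}$.

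If $k<b\leq a$, then $W\leq a(b/k)^{1/2}\leq a^{1/p}d^{1/p'}(b/k)^{1/p'}=a^{1/p}(sb)^{1/p'}$.

If $a<b$ and $a\leq k$, then $W\leq\min\{b,an/k\}\leq b^{1/p'}(an/k)^{1/p}\leq2s^{1/2}a^{1/p}b^{1/p'}$.

If $k<a<b$, then
$$
W\leq b(a/k)^{1/2}\leq a^{1/p}b^{1/p'}(n/d)^{1/p}s^{1/2}\leq2s^{1/p'}a^{1/p}b^{1/p'}\,.
$$
This proves the claim.

Now take $x\in\R^d$, and let $x_1^*\geq\dots\geq x_d^*$ be the moduli of its coordinates, with $x^*_{d+1}=0$. Then $x=\sum_a(x_a^*-x_{a+1}^*)f_a$, where $f_a$ is a vector of signs supported on a set of size $a$. By H\"older's inequality,
$$
\sum_a(x_a^*-x_{a+1}^*)a^{1/p}\leq\sum_ax_a^*a^{-1/p'}\leq(1+\log n)^{1/p'}\|x\|_p\,.
$$
Decompose $y\in\R^n$ in the same way, with $p$ and $p'$ interchanged. The claim gives
$$
|\langle Mx,y\rangle|\leq24s^{1/p'}(\log n)(1+\log n)\|x\|_p\|y\|_{p'}\,,
$$
which is sufficient.
\end{proof}

\section{A quasi-linear map}

For $t\in\R$ and $\theta\geq0$, we write $[t]_\theta=\max\{-\theta,\min\{t,\theta\}\}$.

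Take $h\in\R^d$ and $i\in\N_n$. Let $J_i(h)$ consist of the $L$ indices $j\in S_i$ for which $|h_j|$ is largest. Ties are decided by the order of the indices, and $J_i(h)=S_i$ when $|S_i|\leq L$. Set
$$
\omega_i(h)=\max\{|h_j|:j\in S_i\setminus J_i(h)\}\,,
$$
the maximum over the empty set being $0$.

\begin{definition}
The map $F=(F_1,\dots,F_n):\R^d\to\R^n$ is given by
$$
F_i(h)=\sum_{j\in J_i(h)}m_{ij}h_j+\Bigl[\sum_{j\in S_i\setminus J_i(h)}m_{ij}h_j\Bigr]_{2L\eta\|h\|_2}\,.
$$
\end{definition}

Since $J_i(th)=J_i(h)$ for $t\neq0$, the map $F$ is homogeneous. It is immediate that
\begin{equation}\label{Fbasic}
F(e_j)=Me_j\quad(j\in\N_d)\,,\qquad\|F(h)\|_\infty\leq3L\|h\|_2\quad(h\in\R^d)\,.
\end{equation}

\begin{lemma}\label{Flemma}
Take $h\in\R^d$. Then:

{\rm (i)} $F(h)-Mh$ has fewer than $2d$ non-zero coordinates;

{\rm (ii)} $\sum\{\omega_i(h)^p:\omega_i(h)>\eta\|h\|_2\}\leq\|h\|_2^p$.
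\end{lemma}

\begin{proof}
We may suppose that $\|h\|_2=1$. Set $A_t=\{j:|h_j|>t\}$, so that $|A_t|\leq k$ for $t\geq\eta$.

(i) Let $u$ be obtained from $h$ by replacing the coordinates in $A_\eta$ by $0$. By Lemma \ref{few}, we have both $|S_i\cap A_\eta|\leq L$ and $|(Mu)_i|\leq L\eta$, except for fewer than $k+d\leq2d$ values of $i$. When $i$ is not exceptional, $S_i\cap A_\eta\subset J_i(h)$, and so
$$
\Bigl|\sum_{j\in S_i\setminus J_i(h)}m_{ij}h_j\Bigr|=\Bigl|(Mu)_i-\sum_{j\in J_i(h)}m_{ij}u_j\Bigr|\leq2L\eta\,.
$$
Thus the truncation has no effect, and $F_i(h)=(Mh)_i$.

(ii) If $\omega_i(h)>t$, then $|S_i\cap A_t|>L$. By Lemma \ref{few}(i),
$$
|\{i:\omega_i(h)>t\}|\leq|A_t|\quad(t\geq\eta)\,.
$$
Comparing distribution functions, we see that the sum in (ii) is at most $\sum_{j\in A_\eta}|h_j|^p\leq1$.
\end{proof}

\begin{proposition}\label{Fquasi}
For $h,h'\in\R^d$, we have
$$
\|F(h+h')-F(h)-F(h')\|_p\leq24L(\|h\|_2+\|h'\|_2)\,.
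$$
\end{proposition}

\begin{proof}
Set $h^1=h$, $h^2=h'$, $h^3=-h-h'$, and $w=\sum_{\nu=1}^3F(h^\nu)$. Since $w=\sum_\nu(F(h^\nu)-Mh^\nu)$, Lemma \ref{Flemma}(i) shows that $w$ has at most $6d$ non-zero coordinates.

Fix $i\in\N_n$, and set $J=J_i(h^1)\cup J_i(h^2)\cup J_i(h^3)$. For each $\nu$, the set $J\setminus J_i(h^\nu)$ has at most $2L$ elements, and so
$$
\Bigl|F_i(h^\nu)-\sum_{j\in J}m_{ij}h^\nu_j\Bigr|\leq2L\eta\|h^\nu\|_2+2L\omega_i(h^\nu)\,.
$$
The three sums over $J$ add up to $0$. Hence
$$
|w_i|\leq2L\sum_{\nu=1}^3\bigl(2\eta\|h^\nu\|_2+\widetilde\omega_i(h^\nu)\bigr)\,,
$$
where $\widetilde\omega_i(h^\nu)$ is $\omega_i(h^\nu)$ if this number exceeds $\eta\|h^\nu\|_2$, and is $0$ otherwise.

We now take the $\ell^p$-norm over the support of $w$. By Lemma \ref{Flemma}(ii), and because $\eta d^{1/p}=1$,
$$
\|w\|_p\leq2L\bigl(2\cdot6^{1/p}+1\bigr)\sum_{\nu=1}^3\|h^\nu\|_2\leq12L\sum_{\nu=1}^3\|h^\nu\|_2\,.
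$$
The result follows.
\end{proof}

\section{The spaces}

\begin{theorem}\label{example}
Let $X$ be $\ell^2_d$ or $\ell^p_d$. Then there is a twisted sum $Z$ of $\ell^p_n$ and $X$ which has a $d$-dimensional subspace $E$ with
$$
\sq_p(E)\geq c\,\frac{d^\beta}{(\log n)^4}\,.
$$
\end{theorem}

\begin{proof}
There are a contraction $U:X\to\ell^2_d$ and unit vectors $x_1,\dots,x_d\in X$ with $Ux_j=e_j$. This is trivial when $X=\ell^2_d$. When $X=\ell^p_d$, let $w_1,\dots,w_d\in\{-1,1\}^d$ be the rows of a Walsh matrix, and set
$$
x_j=d^{-1/p}w_j\,,\qquad Ux=d^{1/p-1}(\langle x,w_j\rangle)_{j\in\N_d}\,.
$$
Then $\|Ux\|_2=d^{-\beta}\|x\|_2\leq\|x\|_p$.

Set $\Omega=F\circ U:X\to\ell^p_n$. By Proposition \ref{Fquasi} and Lemma \ref{quasi}, this map satisfies (\ref{zero}) with
$$
\delta=24L\lceil\log_2(n+d+1)\rceil\leq C(\log n)^2\,.
$$
Let $Z=Z_\Omega$ be the twisted sum of Lemma \ref{build}. By (\ref{Fbasic}), $\|\Omega(x)\|_\infty\leq\delta\|x\|$ for $x\in X$, and so it follows from (\ref{norm}) that
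\begin{equation}\label{coord}
\|y\|_\infty\leq\delta\|(y,x)\|\quad((y,x)\in Z)\,.
\end{equation}

For $j\in\N_d$, set $z_j=(\Omega(x_j),x_j)=(Me_j,x_j)$. These are linearly independent unit vectors in $Z$; let $E$ be their span. For $i\in\N_n$, write $\sum_jm_{ij}z_j=(y,x)$. Then $y_i=\sum_jm_{ij}^2=|S_i|\geq s/2$, and so, by (\ref{coord}),
$$
\Bigl\|\sum_{j=1}^dm_{ij}z_j\Bigr\|\geq\frac{s}{2\delta}\quad(i\in\N_n)\,.
$$
By Lemmas \ref{matrix} and \ref{opnorm},
$$
n^{1/p}\,\frac{s}{2\delta}\leq\sq_p(E)\cdot48s^{1/p'}(\log n)^2\cdot d^{1/p}\,.
$$
Finally, $(ns/d)^{1/p}=(n/k)^{1/p}\geq s^{1/2}=d^\beta$ by (\ref{size}). Thus $\sq_p(E)\geq d^\beta/(96\delta(\log n)^2)$, as required.
\end{proof}

\chapter{Rates of growth}

It remains to put the upper and lower estimates together. From now on, $n$ and $d$ are arbitrary natural numbers. The exponents $\alpha$, $\beta$, and $\gamma$ are those of (\ref{exponents}).

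\section{The quotients $\ell^{\,2}_d$ and $\ell^{\,p}_d$}

\begin{theorem}\label{main}
Take $p\in(2,\infty)$ and $n,d\in\N$, and set $N=\min\{d,n^{1/\alpha}\}$, so that $N^\beta=\min\{d^\beta,n^\gamma\}$. Let $X$ be $\ell^2_d$ or $\ell^p_d$.

{\rm (i)} There is a twisted sum $Z$ of $\ell^p_n$ and $X$ such that
$$
6\lambda(Z)\geq\dist(Z,\ell^p_n\oplus_pX)\geq\sq_p(Z)\geq c_p\frac{N^\beta}{\log^4(2N)}\,.
$$

{\rm (ii)} Suppose that $X=\ell^2_d$, or that $X=\ell^p_d$ and $n\geq d^\alpha$. Then each twisted sum $Z$ of $\ell^p_n$ and $X$ satisfies
$$
\dist(Z,\ell^p_n\oplus_pX)\leq6\lambda(Z)\leq C_pN^\beta\log(2N)\,.
$$
\end{theorem}

\begin{proof}
(i) The first two inequalities hold for every $Z$, by Proposition \ref{elem}(i) and (\ref{sqone}). Since $\sq_p(Z)\geq1$, we may suppose that $N$ is large.

Let $d_0$ be the largest power of $2$ with $d_0\leq N$, and set $n_0=\lceil d_0^\alpha\rceil\leq n$. Let $Z_0$ be the twisted sum given by Theorem \ref{example} for $d_0$ and $n_0$, with quotient $\ell^r_{d_0}$, where $r\in\{2,p\}$ is such that $X=\ell^r_d$. Then
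$$
Z=(Z_0\oplus_p\ell^p_{n-n_0})\oplus_r\ell^r_{d-d_0}
$$
is a twisted sum of $\ell^p_n$ and $X$ which contains $Z_0$. Since $d_0\geq N/2$ and $\log n_0\leq C_p\log(2N)$, the third inequality follows.

(ii) If $d\leq n^{1/\alpha}$, use Proposition \ref{upperd}. Otherwise $X=\ell^2_d$, and we use Theorem \ref{upperH}.
\end{proof}

For example, $\kappa(\ell^4_n,\ell^2_n)$ is $n^{1/6}$ up to logarithmic factors, and $1/6$ is the largest value of $\gamma$.

\begin{corollary}\label{diag}
Take $r\in(1,\infty)$ with $r\neq2$, and set $p=\max\{r,r'\}$. Let $\Delta_r(n)$ be the supremum of $\dist(Z,\ell^r_{2n})$ over all twisted sums $Z$ of $\ell^r_n$ and $\ell^r_n$. Then
$$
c_p\frac{n^\gamma}{\log^4(2n)}\leq\Delta_r(n)\leq C_pn^{\min\{\beta,1/p\}}\log(2n)\quad(n\in\N)\,.
$$
The same estimates hold for $\kappa(\ell^r_n,\ell^r_n)$.
\end{corollary}

\begin{proof}
For $r>2$, apply Theorem \ref{main}(i) and Propositions \ref{upperd} and \ref{elem}(i), with $d=n$. For $r<2$, pass to the dual spaces and use Proposition \ref{elem}(iii).
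\end{proof}

The two exponents in the corollary do not coincide. Their ratio is at most $3/2$, and it tends to $1$ both as $p\to2$ and as $p\to\infty$. We do not know the exact exponent in this case. The proof of Theorem \ref{upperH} does not apply, because it uses an orthogonal decomposition of the quotient.

\section{Two arbitrary indices}

\begin{theorem}\label{dich}
Take $p,r\in(1,\infty)$.

{\rm (i)} Suppose that $p\leq2\leq r$. Then $\kappa(\ell^p_n,\ell^r_n)$ lies between two positive multiples of $\log(2n)$, the multiples being independent of $n$.

{\rm (ii)} Suppose that $p>2$ or $r<2$. Then there exists $\varepsilon>0$ such that $\kappa(\ell^p_n,\ell^r_n)\geq\varepsilon n^\varepsilon$ for all $n\in\N$.
\end{theorem}

\begin{proof}
(i) The upper bound is Proposition \ref{log}. The lower bound follows from Lemma \ref{mono} and clauses (iii) and (iv) of Theorem \ref{quoted}.

(ii) By Proposition \ref{elem}(iii), it suffices to consider the case where $p>2$. By Lemma \ref{mono} and Theorem \ref{quoted}(iii), we have $\kappa(\ell^p_n,\ell^r_n)\geq c_r\kappa(\ell^p_n,\ell^2_m)$ for some $m\geq c_rn^{2/\max\{r,r'\}}$. Now apply Theorem \ref{main}(i).
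\end{proof}

\section{Twisted sums of $\ell^{\,p}$}

\begin{theorem}\label{infinite}
Take $p\in(2,\infty)$.

{\rm (i)} There is a twisted sum of $\ell^p$ and $\ell^p$ which contains, for each $d\in\N$, a $d$-dimensional subspace $E$ with
$$
\sq_p(E)\geq c_p\frac{d^\beta}{\log^4(2d)}\,.
$$

{\rm (ii)} Let $E$ be a $d$-dimensional subspace of any twisted sum $Z$ of $\ell^p$ and $\ell^p$. Then
$$
\sq_p(E)\leq\dist(E,\ell^2_d)\leq C_pd^\beta\log^2(2d)\,.
$$
\end{theorem}

\begin{proof}
(i) Take the $\ell^p$-sum of the spaces given by Theorem \ref{example}, with $X=\ell^p_d$, as $d$ runs through the large powers of $2$. This is a twisted sum of $\ell^p$ and $\ell^p$ which has the required subspaces for these values of $d$. For the other large values of $d$, enlarge the subspace that corresponds to the preceding power of $2$. Small values of $d$ affect only the constant.

(ii) The space $E$ is a subspace of $Z$, and $E'$ is a quotient of $Z'$. Thus the result follows from Lemma \ref{type} and Theorem \ref{quoted}(ii).
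\end{proof}

\end{document}
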